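# The Gromoll–Meyer theorem for leaf-wise intersections: a smooth counterexample and an analytic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albers and Frauenfelder asked whether the Gromoll–Meyer theorem holds for leaf-wise intersections, and Merry and Naef conjectured that it does. We show that it fails. There is a fibrewise star-shaped hypersurface in $T^*(S^2\times S^{31})$ with a contactomorphism, contact isotopic to the identity, that has only finitely many translated points. For real-analytic data, we prove that superlinear growth of Rabinowitz Floer homology does force infinitely many translated points.

## 1. Introduction

Let $\Sigma$ be the boundary of a Liouville domain, with Reeb flow $\phi^t$. A point $y\in\Sigma$ is a *leaf-wise intersection point* of a Hamiltonian diffeomorphism $\Phi$ of the completion if $\Phi(y)=\phi^t(y)$ for some *time shift* $t$. If $\Phi$ is the homogeneous lift of a contactomorphism to the symplectization, these are Sandon's *translated points*. Let $\Gamma_+$ denote the polynomial growth rate of positive Rabinowitz Floer homology [W].

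The best previous results are the following.

* For star-shaped $\Sigma\subset T^*Q$ with $\dim H_*(\Lambda Q)=\infty$, there are always unbounded time shifts [AF2]. They might all belong to one point on a closed orbit.
* For generic data there are then infinitely many points [AF1], and their growth is bounded below by loop space homology [MMP].
* If $\Gamma_+>1$, every *strict* contactomorphism that is contact isotopic to the identity has translated points on infinitely many Reeb orbits [MN]. This extends the Gromoll–Meyer theorem [GM] and its Reeb versions [Mc, HM].

Following a question of Albers and Frauenfelder [AF3], Merry and Naef conjectured that if $\Gamma_+>1$, then *every* compactly supported Hamiltonian diffeomorphism has leaf-wise intersection points on infinitely many Reeb orbits [MN, Conjecture 1.9]. The known examples without leaf-wise intersections [C, GG] do not bear on this: there Rabinowitz Floer homology vanishes, or the hypersurface is not of contact type.

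We disprove the conjecture on cotangent bundles, even in the weaker form that counts points instead of orbits.

**Theorem A.** *Let $n\ge31$, $n\equiv3\pmod 4$, and $Q=S^2\times S^n$. There are a smooth fibrewise star-shaped hypersurface $\Sigma\subset T^*Q$ and a smooth contactomorphism of $\Sigma$, contact isotopic to the identity, with at most $12(n+1)$ translated points. Consequently, some compactly supported Hamiltonian diffeomorphism of $T^*Q$ has at most $12(n+1)$ leaf-wise intersection points on $\Sigma$.*

By the Künneth formula, the Betti numbers of $\Lambda Q$ grow linearly. Hence $\Gamma_+\ge2$, by the theorems of Viterbo and Gromov recalled in [MN, §3]. In particular, strictness cannot be dropped from the theorem of Merry and Naef.

No such example is real-analytic.

**Theorem B.** *Suppose that $\Gamma_+>1$ and that $\Sigma$ and its contact form are real-analytic. Then every real-analytic contactomorphism that is smoothly contact isotopic to the identity has infinitely many translated points.*

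Theorem B assumes neither strictness nor nondegeneracy. It counts points, not orbits. In Theorem A we do not claim that $\Sigma$ is convex.

**Idea of the construction.** We start from the hypersurface $\max(|p_1|,|p_2|)=1$, which has a corner. We smooth the corner so that its two faces are joined by heteroclinic orbits, in the spirit of Hedlund's example [H]. An explicit generating function forces the translated points near the corner onto these orbits. A segment of a heteroclinic orbit determines its own duration, so different time shifts can be perturbed independently. For each time shift we push all translated points along a ray into a closed orbit. This step is related to Takens's merging of critical points [T] and to the collapsing argument of [BHS].

**Conventions.** We use $\omega=dp\wedge dq$ and $\iota_{X_H}\omega=-dH$. Contactomorphisms are identified with homogeneous symplectomorphisms of $T^*Q\setminus0$. Small positive constants $a,\sigma,\delta,\epsilon,\epsilon'$ are chosen in this order. The constants in $O(a)$ depend only on $n$.

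## 2. The hypersurface

Write $n+1=2l$, so that $l\ge16$ is even, and put $m=n-1$. Give $S^2$ and $S^n$ round metrics whose great circles have lengths $1$ and $m$. Let $E_1,E_2$ be the norms of the two components of a covector.

The flow of $E_1$ makes $\{E_1=1\}$ a circle bundle over
$$P=S\times T^*S^n,$$
where $S$ is the sphere of oriented great circles in $S^2$. The sphere $S$ has area $2$ and Chern number $2$. Put $I=E_2-1$ on $P$.

A function $\mathcal H$ on $P$ lifts to the homogeneous function $E_1\mathcal H$, whose flow covers that of $\mathcal H$. In a local trivialization where the Liouville form is $d\vartheta+\varpi$, this flow changes $\vartheta\in\mathbb R/\mathbb Z$ by the *phase*
$$\int\big(\mathcal H-\varpi(X_{\mathcal H})\big)\,dt.$$

### An isometry

Let $R_1\in SO(3)$ be a rotation by $\pi$. Let $R_2\in SO(2l)$ have as eigenvalues the $2l$ roots of $\varsigma^{2l}=-1$. Let $R$ be the cotangent lift of $(R_1,R_2)$.

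Choose cylindrical Darboux coordinates $z=(x,p)\in(-\frac12,\frac12)\times\mathbb R/2\mathbb Z$ on $S$ in which $R(z)=-z$. We call the fixed points $(0,0)$ and $(0,1)$ the *poles*.

The map $R_2$ has no fixed point on $S^n$. It preserves exactly $2l$ oriented great circles $\gamma$, one for each eigenvalue $\varsigma$, and it shifts each by some $\theta_0\notin m\mathbb Z$. The space of oriented great circles is a complex quadric. On its tangent space at $\gamma$, the eigenvalues of $R_2$ are $\varsigma'/\varsigma$ with $\varsigma'\ne\varsigma,\bar\varsigma$. These are all the $2l$-th roots of unity except $1$ and $\bar\varsigma^2$. They include $-1$, because $l$ is even.

The equivariant isotropic neighbourhood theorem therefore gives *standard coordinates* $(\theta,I,r,p_r,z,\zeta)$ near $\{(0,0)\}\times\gamma\subset P$. Here $\theta\in\mathbb R/m\mathbb Z$, $\zeta\in\mathbb C^{n-2}$, and
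$$\varpi=I\,d\theta+p_r\,dr+p\,dx+\tfrac12\iota_\zeta\omega,$$
$$R(\theta,I,r,p_r,z,\zeta)=(\theta+\theta_0,\,I,\,-r,\,-p_r,\,-z,\,A\zeta).\tag{2.1}$$
The matrix $A$ is diagonal and unitary, has no eigenvalue $1$, and has at least $14$ eigenvalues in each of the open upper and lower half-planes. After rescaling $(r,p_r)$, the coordinates cover $|r|<1$.

Over $\gamma$, the map $R$ is the time-$\frac12$ flow of $E_1$ composed with the time-$\theta_0$ flow of $E_2$. Since $R$ preserves $\varpi$, it changes $\vartheta$ by the constant $\frac12+\theta_0$.

### Smoothing the corner

Choose smooth functions $X,f$ with
$$X(x)=\frac{1-x^2}{2\sigma},\qquad f(x)=\frac{1+x}2\qquad(|x|\le1),$$
such that $X=0$ and $f$ is locally constant for $|x|\ge2$. Choose smooth nondecreasing functions $j,k$, locally constant for $|p|\ge2$, with $j(p)=p$ for $|p|\le1$, $k(p)=1$ for $p\le1$, and $k(p)=2$ for $p\ge2$. On the plane define
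$$H(z,I)=X\big(x/k(p)\big)\,j(p)+I\,f\big(x/k(p)\big).$$

The curves $x=\pm k(p)$ lie in level sets of $H(\cdot,I)$, so they are invariant under its flow. They cut the plane into three closed invariant *regions*: the *band* $|x|\le k(p)$ and two *sides*. For small $\sigma$,
$$z,z'\text{ in the band},\quad |x+x'|\le\tfrac12,\quad |I|\le1,\quad p\le-2,\quad p'\ge2\ \Longrightarrow\ H(z',I)>H(z,I).\tag{2.2}$$
Indeed, $|x'|\le\frac32$, so the difference is at least $X(\frac34)-1$.

Let $\beta$ be a bump function supported in $(-\delta,\delta)$ and equal to $1$ near $0$. With $I_+=\max(I,0)$, define the smooth function
$$K_0=I_++\beta(I)(H-I_+).$$
On $P$ put $K(x,p,I)=\epsilon K_0(x/\sqrt\epsilon,p/\sqrt\epsilon,I/\epsilon)$ for $|p|\le\frac12$, and extend by $K(x,1-p,I)=K(x,p,I)$. For small $\epsilon$ this is smooth. The function $G=E_1(1+K)$ equals $\max(E_1,E_2)$ where $|I|\ge\epsilon\delta$. It is thus smooth, positive and homogeneous on $T^*Q\setminus0$. Our hypersurface is
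$$\Sigma=\{G=1\}.$$

Let $\mathsf c$ be the reversal of covectors composed with the lift of $R_1$. This anti-symplectic involution preserves $G$ and commutes with $R$. It acts on $S$ by $(x,p)\mapsto(x,1-p)$, so it exchanges the poles.

## 3. Realizing generating functions

Write points of $\mathbb R^{11}$ as $u=(q,x,q',x';\lambda,\eta,s,\nu)$, with $q,q',\lambda\in\mathbb R^2$. Call a smooth function $W$ *admissible* if $W-W_\infty$ has compact support, where
$$W_\infty=\lambda\cdot(q'-q)+\eta(x+x')+\nu s.$$
A point is *fibre-critical* if the derivatives of $W$ in $\lambda,\eta,s,\nu$ vanish there. It then *generates*
$$y=(q,-\partial_qW),\quad z=(x,-\partial_xW),\quad y'=(q',\partial_{q'}W),\quad z'=(x',\partial_{x'}W).$$
We call the second components its *momenta*. Let $\mathbb V=T^*\mathbb R^2\times T^*\mathbb R\times\mathbb C^{n-2}$. Its primitive $\varpi$ is the sum of the canonical forms and $\frac12\iota_\zeta\omega$.

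**Lemma 3.1.** *For every admissible $W$ there is a compactly supported Hamiltonian on $\mathbb V$ whose time-one map $\psi$ has the following property. If*
$$\psi(y,z,\zeta)=(y',-z',A^{-1}\zeta),\tag{3.1}$$
*then $(y,z,y',z')$ is generated by a fibre-critical point $u$ which also determines $\zeta$, and the phase is $-W(u)$. The support lies in a ball depending only on bounds for the support and the $C^1$ norm of $W-W_\infty$.*

*Proof.* Put $\mathsf q=(q,x)$, $\mathsf q'=(q',-x')$ and $\Lambda=(\lambda,-\eta)$. Then $W_\infty=\Lambda\cdot(\mathsf q'-\mathsf q)+\nu s$. Let $w=W-W_\infty$ and $\xi=dw(u)$. The point $u=(\mathsf q,\mathsf q',\Lambda,s,\nu)$ is fibre-critical and generates $Y=(y,z)=(\mathsf q,\mathsf p)$ and $Y'=(y',-z')=(\mathsf q',\mathsf p')$ exactly when
$$u=\ell_0(Y)+M\xi,\qquad Y'=Y-X_{\xi\circ\ell_0},\tag{3.2}$$
where
$$\ell_0(Y)=(\mathsf q,\mathsf q,\mathsf p,0,0),\qquad M\xi=(0,-\xi_\Lambda,\xi_{\mathsf q},-\xi_\nu,-\xi_s).$$
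With $\{b,c\}=b(X_c)$ for linear functions, direct computation gives
$$\xi'(M\xi)-\xi(M\xi')=-\{\xi'\circ\ell_0,\xi\circ\ell_0\}.\tag{3.3}$$

On real linear functions of $\zeta$ consider the bilinear form $\mathsf B(b,c)=b\big((1-A^{-1})^{-1}X_c\big)$. Since $(1-e^{i\phi})^{-1}=\frac12+\frac i2\cot\frac\phi2$, we have $\mathsf B(b,c)-\mathsf B(c,b)=\{b,c\}$. The symmetric part of $\mathsf B$ is positive definite on at least $14$ coordinate planes and negative definite on at least $14$ others.

It follows that there is a linear map $\ell_1:\mathbb C^{n-2}\to\mathbb R^{11}$ with
$$\mathsf B(\xi'\circ\ell_1,\xi\circ\ell_1)=\xi'(M\xi).$$
Indeed, three planes realize the antisymmetric part, which has rank $6$. The remainder is a sum of at most $11$ signed squares. Each square is realized by a rank-one map on a further plane of the right sign.

By (3.3), the components of $\ell=\ell_0(Y)+\ell_1(\zeta)$ Poisson commute. So the flow of $-w\circ\ell$ preserves $u=\ell(Y,\zeta)$, and its time-one map is the translation by $-X_{\xi\circ\ell}$. Equation (3.1) gives $\zeta=(1-A^{-1})^{-1}X_{\xi\circ\ell_1}$. Hence $\ell_1(\zeta)=M\xi$, and (3.2) holds. The trajectory is a straight segment, with phase
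$$-w(u)-\tfrac12(\mathsf p+\mathsf p')\cdot(\mathsf q'-\mathsf q)+\tfrac12\xi(M\xi)=-W(u).$$

Finally, multiply the Hamiltonian by a slowly varying cutoff at a large radius. Its gradient is bounded independently of the radius, so solutions of (3.1) have bounded $\zeta$. A solution outside the support of $w\circ\ell$ is at rest for both flows. At a solution inside the support, $\ell$ is bounded, and hence so is $Y$. For a large radius its trajectory does not meet the cutoff. ∎

## 4. The local model

Use polar coordinates $q=(1+r)e^{2\pi i\theta/m}$, with conjugate momenta $p_r$ and $I$, and likewise for $q'$. Let $\rho_s$ be the rotation $\theta\mapsto\theta+s$. Call a fibre-critical point *matched* if $z,z'$ lie in a common region and
$$|r|\le\tfrac12,\quad r'=-r,\quad p_r'=-p_r,\quad I'=I,\quad H(z',I)=H(z,I).$$
In §6, translated points will give matched points.

Let $\mathcal N=\{r'=-r,\ |r|\le\frac12,\ |x|\le1,\ |x'|\le1\}\subset\mathbb R^{11}$, and let $\mathcal N^\circ$ be the part where the inequalities are strict. Put
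$$b_\pm=s+\sigma\log\frac{1\pm x'}{1\pm x}.$$
A solution of $\dot x=X(x)$ from $x$ to $x'$ takes time $b_+-b_-$, and along it $\int f\,dt=s-b_-$. Define the submersion
$$\pi=(b_+-b_-,\ \theta'-\theta+\theta_0+b_--s):\mathcal N^\circ\to\mathbb R\times\mathbb R/m\mathbb Z,$$
and put $\mathcal F_t=\pi^{-1}(t,0)$.

The kernel of $d\pi$ is spanned by eight vector fields $V_i$ that are smooth on $\mathcal N$. They are the five coordinate fields in $\lambda,\eta,s,\nu$, together with
$$\partial_r-\partial_{r'},\qquad\partial_\theta+\partial_{\theta'},\qquad X(x)\partial_x+X(x')\partial_{x'}+f(x)\partial_\theta+f(x')\partial_{\theta'}.$$
A point of $\mathcal N$ with $|p|,|p'|\le1$ is matched exactly when all $V_iW$ vanish there.

For $c=\pm1$ let $O_c$ be the circle
$$O_c=\{q=c,\ |q'|=1,\ x=x'=-1,\ \lambda=0,\ \eta=s=\nu=0\}.$$

**Proposition 4.1.** *For suitable $a,\sigma,\delta$ the following holds. Let $\mathcal T\subset\mathbb R$ be closed, discrete and within distance $\frac14$ of $\theta_0+\frac12+\mathbb Z$. There is an admissible $W$, with support and $C^1$ bounds for $W-W_\infty$ independent of $\mathcal T$, all of whose fibre-critical points satisfy $q'-q=O(a)$ or $|r|,|r'|<\frac12$. Every matched point is of one of the following types.*

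* **(a)** *$dW=0$ and $u\in O_1\cup O_{-1}$.*
* **(b)** *$dW=0$, $W=\pm1$, $u\in\mathcal N$, $|r|<\frac12$, $|x+x'|<2$, and $u\notin\mathcal F_t$ for all $t\in\mathcal T$.*
* **(c)** *$\theta'-\theta=O(a)$ and $|I|\ge\delta$.*
* **(d)** *$\theta'-\theta=O(a)$, $|s|\le a$, $u\in\mathcal N$, $|x+x'|<2$, and for one choice of sign*
$$\pm I>0,\qquad b_\pm=0,\qquad p=\frac{\sigma|I|}{1\pm x}<1,\qquad p'=\frac{\sigma|I|}{1\pm x'}<1.$$

The proof has three steps.

### Step 1: an explicit function

Put $v=x'-x$ and $\mu=x+x'+sv$. On $\mu=0$, the equation $1\pm x'=e^{-s/\sigma}(1\pm x)$ reads
$$\mp v=\frac{2T}{1-sT},\qquad T=\tanh\frac s{2\sigma}.\tag{4.1}$$
On $\mu=0$ we have $|x|,|x'|\le1$ exactly when $|v|(1+|s|)\le2$. Along (4.1) this means $|s|\le s_\sigma$, where $s_\sigma$ solves $(1+2s)T=1$.

As $\sigma\to0$, we have $s_\sigma\to0$ and $s_\sigma/\sigma\to\infty$. On $|s|\le s_\sigma$, the right side of (4.1) has derivative at least $(1-T^2)/\sigma\ge s_\sigma/\sigma$. For small $\sigma$ its inverse therefore extends to a smooth odd nondecreasing function $g$ on $\mathbb R$ with
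$$|g|<a,\qquad|v\,g'(v)|\le\tfrac12.$$
Over the square $|x|,|x'|\le1$, the function $b_\pm$ is smooth near the curve $C_\pm=\{\mu=0,\ s=\mp g(v)\}$ and vanishes on it.

Let $\kappa(\nu)$ be smooth, odd and flat at $0$, with $\kappa'>0$ off $0$ and $\kappa=\nu$ for $|\nu|\ge1$. Then $|\kappa|$ is smooth. Let $[t]_b$ be a smooth odd function that equals $t$ exactly on $[-b,b]$, has derivative in $(0,1]$, and has absolute value less than $2b$. Abbreviate
$$[s]=[s]_a,\quad[\eta]=[\eta]_1,\quad[v]=[v]_3,\quad[|\kappa|]=[|\kappa|]_{12},\quad[\lambda]=[|\lambda|]_1\,\lambda/|\lambda|.$$
Let $\varrho(q)\in[0,1]$ equal $1$ near $|r|\le\frac12$ and be supported in $|r|<1$. Define
$$w=\varrho(q)\Big([\lambda]\cdot(q-\rho_{[s]}q)+\cos\frac{2\pi\theta}m\Big)-\frac a2\big|[\lambda]\big|^2+[\eta][s][v]+(\kappa-\nu)[s]+[|\kappa|]\,g(v).$$
This function and its gradient are bounded. Put $W_0=W_\infty+\chi(u/L)\,w$, where $\chi$ is a bump function equal to $1$ near $0$ and $L$ is large. For $c=\pm1$ let
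$$\mathcal C_c=\{q=c,\ q'=\rho_sq,\ \lambda=0,\ \eta=\nu=\mu=0,\ |s|\le a,\ |x|,|x'|\le1\}.$$
On this set $W_0=c$ and $dW_0=0$.

**Lemma 4.2.** *All fibre-critical points of $W_0$ satisfy $q'-q=O(a)$ and $x+x'=O(a)$. For small $\delta$, a matched point with $|I|\le\delta$ either lies in $\mathcal C_1\cup\mathcal C_{-1}$, or is of type (d) and has $W_0\ne\pm1$.*

*Proof.* The first assertion follows from $\partial_\lambda w=O(a)$ and $\partial_\eta w=O(a)$.

*Compactness.* Consider matched points with $|I|\le1$. The fibre equations bound $s$ and $\nu$. Since $x+x'=O(a)$, both $z$ and $z'$ lie in the band. We have $p=-\eta+O(1)$ and $p'=\eta+O(1)$, so (2.2) bounds $\eta$. The momenta of $y$ and $y'$ are both $\lambda+O(1)$, so the conditions $|I'|\le1$ and $p_r'=-p_r$ bound $\lambda$. These bounds are independent of $L$. We may therefore ignore the cutoff.

The equation $\partial_\nu W_0=0$ is
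$$s-[s]+\kappa'\big([s]+\operatorname{sign}(\nu)[|\kappa|]'\,g(v)\big)=0.\tag{4.2}$$
It forces $|s|\le a$.

*The case $I=0$.* The momentum of $y'$ is $\lambda$, and it is radial. So $0=p_r+p_r'=\pm|\lambda|(2+O(a))$, and $\lambda=0$. The equations $\partial_sW_0=\partial_\eta W_0=0$ now give
$$\kappa=-[\eta][v],\qquad x+x'=-[\eta]'\,s\,[v].\tag{4.3}$$
Moreover,
$$p+\eta=p'-\eta=[\eta]\,s\,[v]'+|\kappa|g'(v),$$
and this has absolute value at most $(a+\frac12)|\eta|$.

Suppose $\eta\ne0$. Then $p'$ has the sign of $\eta$ and $p$ has the opposite sign. The equality $H(z,0)=H(z',0)$ puts both points on the boundary of the band. So the lower point has $|x|=1$, the upper point has $|x|\ge1$, and $v\ne0$.

On the other hand, (4.2) and (4.3) give $s=\operatorname{sign}(\eta)|g(v)|$. Then $x'^2-x^2=v(x+x')$ has the sign of $-\eta$. Thus the upper point has strictly smaller $|x|$, a contradiction. Hence $\eta=0$, and $\nu=0$ by (4.3).

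*Small $I$.* By compactness, matched points with $|I|\le\delta$ have small $\lambda,\eta,\nu,p,p'$. In particular $|x|,|x'|\le1$. At such a point $W_0$ agrees to first order with
$$\lambda\cdot(q'-\rho_sq)-\frac a2|\lambda|^2+\cos\frac{2\pi\theta}m+U,\qquad U=\eta\mu+\kappa s+|\kappa|g(v).$$
The fibre equations give $q'=\rho_sq+a\lambda$, $\mu=0$ and $I'=\partial_sU$. The condition $I=I'$ gives $\cos(2\pi\theta/m)=\pm1$. The equality of the values of $H$ becomes $DU=0$, where
$$D=X(x)\partial_x+X(x')\partial_{x'}+\tfrac v2\,\partial_s.$$
We compute
$$Db_\pm=0,\qquad D\mu=(1-s)X(x)+(1+s)X(x')+\tfrac12v^2>0.$$

If $\nu=0$, then $0=DU=\eta\,D\mu$, so $\eta=0$ and $I=0$. By the previous case $\lambda=0$, and the point lies in $\mathcal C_{\pm1}$.

If $\pm\nu>0$, the point lies on $C_\pm$ by (4.2). The differential of $U$ in $(x,x',s)$ annihilates $D$ and the tangent line of $C_\pm$. So does $db_\pm$, and these two directions are independent because $D\mu>0$. Comparing $s$-components gives
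$$dU=I\,db_\pm.$$
Evaluating on $\partial_s-\frac v2(\partial_x+\partial_{x'})$ yields
$$\kappa=I\Big(1+\frac{\sigma v^2}{2(1\pm x)(1\pm x')}\Big).$$
Hence $\pm I>0$, and $dU=I\,db_\pm$ gives the formulas for $p,p'$ in (d). Finally $U=0$ and $\lambda\ne0$, so $W_0$ exceeds $1$ or $-1$ by the small positive number $\frac a2|\lambda|^2$. ∎

### Step 2: a plateau

The compact set
$$\mathcal A_c=\{q=c,\ |q'|=1,\ \lambda=0,\ \eta=\nu=0,\ |x|,|x'|\le1,\ x+x'\le1,\ |s|\le a(2+x+x')\}$$
lies in $\{W_0=c\}$. Its fibre-critical points are exactly those of $\mathcal C_c$. It meets
$$\mathcal Q=\{x,x'\le-1\}\cup\{x,x'\ge1\}$$
exactly in $O_c$.

Choose thin open neighbourhoods $\mathcal U_c$ of $\mathcal A_c$, with disjoint compact closures inside $|r|,|r'|<\frac12$. By compactness we can arrange the following, with any prescribed closeness.

$(*)$ Points of $\overline{\mathcal U_c}$ at which the fibre derivatives of $W_0$ are sufficiently small are close to $\mathcal C_c$.

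Choose a smooth function $h_c:\mathbb R^{11}\to[-1,1]$ that equals $1$ near $\mathcal C_c$, is positive on $\mathcal A_c\setminus O_c$, is negative on $\mathcal Q\setminus O_c$, and equals $-1$ outside a compact subset of $\mathcal U_c$. A difference of two functions with prescribed zero sets will do.

We need a smooth function $\Psi(\xi,h)$ on $\mathbb R\times[-1,1]$ with three properties:

* $\Psi=\xi$ if $h\le-\frac12$ or $|\xi|\ge3$;
* $\Psi$ and $d\Psi$ vanish on the triangle $|\xi|\le h$, and $\Psi_\xi>0$ elsewhere;
* $|\Psi_h|\le C\,\Psi_\xi$.

To construct it, let $e$ vanish on $(-\infty,0]$ and satisfy $0<e'\le\frac12$ on $(0,\infty)$. The function $\Psi_0=e(\xi-h)-e(-\xi-h)$ has the last two properties, and $|\Psi_0|\le|\xi|$. Take $\Psi=(1-\chi_1)\Psi_0+\chi_1\xi$. Here $\chi_1$ is nondecreasing in $|\xi|$, vanishes near the triangle, and equals $1$ for $h\le-\frac12$ or $|\xi|\ge3$.

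For small $\varepsilon_1>0$ put
$$W_1=c+\varepsilon_1\Psi\big((W_0-c)/\varepsilon_1,\ h_c\big)\quad\text{on }\mathcal U_c,$$
and $W_1=W_0$ elsewhere. On the compact *plateau*
$$Z_c=\{|W_0-c|\le\varepsilon_1h_c\}$$
we have $W_1=c$ and $dW_1=0$. Its interior contains $\mathcal A_c\setminus O_c$, and $Z_c\cap\mathcal Q=O_c$. On $\mathcal U_c\setminus Z_c$,
$$dW_1=\Psi_\xi\,(dW_0+\varepsilon_1b\,dh_c),\tag{4.4}$$
where $\Psi_\xi$ is positive and bounded, $|b|\le C$, and $b=0$ unless $|W_0-c|\le3\varepsilon_1$.

By (4.4) and $(*)$, fibre-critical points of $W_1$ in $\overline{\mathcal U_c}\setminus Z_c$ are close to $\mathcal C_c$. We may thus assume that they satisfy $|x+x'|<1$, and that the momenta of both $W_0$ and $W_1$ are less than $\delta$ there.

The functions $V_iW_0$ have no common zero on the compact set $\mathcal N\cap\operatorname{supp}dh_c\cap\{W_0=c\}$. Such a zero would be matched with $|I|<\delta$ by $(*)$, and so would lie in $\mathcal C_c$ by Lemma 4.2. For small $\varepsilon_1$, (4.4) therefore gives
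$$\sum_i(V_iW_0)(V_iW_1)>0\quad\text{on }(\mathcal N\cap\mathcal U_c)\setminus Z_c,\tag{4.5}$$
except at common zeros of the $V_iW_0$. At those zeros $dW_1$ is a positive multiple of $dW_0$.

Consequently, matched points of $W_1$ outside the plateaux are of type (c) or (d). Those in the plateaux are of type (a) or (b), unless they lie in some $\mathcal F_t$ with $t\in\mathcal T$.

### Step 3: emptying the fibres $\mathcal F_t$

Fix $t\in\mathcal T$ and $c=\pm1$. Write $\mathcal F=\mathcal F_t\cap\mathcal U_c$ and $Z=Z_c$.

On $\mathcal F_t$, the point $x'$ is the time-$t$ image of $x$ under $\dot x=X(x)$. So a limit point of $Z\cap\mathcal F$ outside $\mathcal F$ has $x=x'=\pm1$ and lies in $O_c$. It must be the point $o\in O_c$ with $\theta'=\theta-\theta_0$. Thus $(Z\cap\mathcal F)\cup\{o\}$ is compact.

**The critical points lie on a ray.** No point of type (d) lies in $\mathcal F_t$. Indeed, $b_-=0$ would give $\theta_0=O(a)$ modulo $m$, and $b_+=0$ would give $t=\theta_0+O(a)$ modulo $m$. Both are impossible for small $a$. By $(*)$ and Lemma 4.2, the critical set of $W_0|_{\mathcal F}$ is therefore $\mathcal C_c\cap\mathcal F_t$.

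This compact set is finite. On it $b_+-b_-=t$ and $b_-\in-\theta_0+m\mathbb Z$. Each value of $(b_+,b_-)$ determines an orbit of $D$, and that orbit is transverse to $\mu=0$.

The set $\mathcal A_c\cap\mathcal F_t$ is parametrized by $(x,s)$. It is a curvilinear triangle with the vertex $o$ removed, and the critical points lie in its interior. Choose in it a smoothly embedded ray $\mathcal R\cong[0,\infty)$ that passes through all of them and converges to $o$. Then $\mathcal R$ lies in the interior of $Z$, and $W_0=c$ on $\mathcal R$.

**Removing the ray.** There is a diffeomorphism $\Xi:\mathcal F\to\mathcal F\setminus\mathcal R$ that is the identity outside a closed subset of $\mathcal F$ contained in the interior of $Z$. We construct it by an incomplete flow, as in [KT]. In a thin tube around a slight extension of $\mathcal R$, take a nonnegative multiple of the longitudinal vector field. Let its support meet every parallel other than the axis in a compact set. On the axis, let exactly the points of $\mathcal R$ escape to infinity within time $1$. Then the time-$(-1)$ map is the required $\Xi$.

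The function $B=W_0\circ\Xi-c$ has no critical points on $\mathcal F$. If $u_i\to o$ in $Z\cap\mathcal F$, then $\Xi(u_i)$ accumulates only on $\mathcal R\cup\{o\}$, so $B(u_i)\to0$. Hence
$$Z\cap\mathcal F\cap\{|B|\ge b\}\ \text{ is compact for every }b>0.\tag{4.6}$$

Extend $B$ to an open neighbourhood $\mathcal O$ of $\mathcal F$ in $\mathcal N^\circ\cap\mathcal U_c$, so that $B-(W_0-c)$ is supported in the interior of $Z$. Put $V=\sum_i(V_iB)V_i$. After shrinking $\mathcal O$ we have $VB>0$, and the sets $\mathcal O$ for different $(t,c)$ are disjoint. By (4.5),
$$VW_1>0\quad\text{on }\mathcal O\setminus Z.$$

**Tilting the plateau.** Call $F\in C_c^\infty(\mathcal O)$ a *tilt* if $VF\ge0$ near $Z$, and if $F$ and $dF$ vanish at every point of $Z$ where $VF=0$. We claim that for each $u\in Z\cap\mathcal F$ there is a tilt with $VF(u)>0$.

Suppose $B(u)=2b>0$. Let $\chi_2\in C_c^\infty(\mathcal O)$ be nonnegative and equal to $1$ near the compact set $Z\cap\mathcal F\cap\{B\ge b\}$. The compact set $\operatorname{supp}d\chi_2\cap Z\cap\{B\ge b\}$ misses $\mathcal F$. Choose a bump function $\chi_3\ge0$, positive at $(t,0)$, such that $\chi_3\circ\pi$ vanishes near this set. Since $V$ is tangent to the fibres of $\pi$,
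$$F=(\chi_3\circ\pi)\,\chi_2\,e(B-b)$$
is the required tilt. The case $B(u)<0$ is symmetric.

Suppose $B(u)=0$. By (4.6) and $VB>0$, the trajectory of $V$ through $u$ leaves $Z$ in both time directions. Take a flow box around it whose two ends lie outside $Z$. Let $F$ be the product of a nonnegative transverse bump function and a compactly supported function of time whose derivative is positive except near the ends. This proves the claim.

Choose countably many tilts $F_1,F_2,\dots$, for all $(t,c)$ together, so that the sets $\{VF_i>0\}$ cover every $Z\cap\mathcal F$. Extend them to $\mathbb R^{11}$, with support in $\mathcal U_1\cup\mathcal U_{-1}$, using bump functions of $r+r'$. Choose $\tau_i>0$ so small that $F=\sum\tau_iF_i$ converges in $C^\infty$, is $C^1$-small, and satisfies
$$\tau_iVF_i\ge-2^{-i-1}VW_1$$
on the corresponding $\mathcal O$. This is possible because $VF_i\ge0$ near $Z$ and $VW_1>0$ off $Z$. Put $W=W_1+F$.

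By compactness, fibre-critical points of $W$ in $\overline{\mathcal U_c}$ have momenta less than $1$. A matched point in some $\mathcal O$ therefore satisfies $VW=0$. Off $Z$ we have $VW\ge\frac12VW_1>0$, so the point lies in $Z$, and all $VF_i$ vanish there. Thus it is not in $\mathcal F$, and $F$ and $dF$ vanish at it.

At a matched point outside all the sets $\mathcal O$, each $F_i$ vanishes nearby, so again $F$ and $dF$ vanish. Hence every matched point of $W$ is a matched point of $W_1$ with the same $1$-jet, and none lies in $Z_c\cap\mathcal F_t$ with $t\in\mathcal T$. This proves Proposition 4.1. ∎

## 5. Embedding the model

Let $\mathbb D=\{|q|\le\frac74\}$, viewed as an isotropic disc in $\mathbb V$. Polar coordinates and the standard coordinates of §2 identify a neighbourhood of its collar $\{r\ge-\frac78\}$ with a subset of $P$.

**Lemma 5.1.** *For each $\gamma$, this identification extends to a symplectic embedding $\iota$ of a neighbourhood of $\mathbb D$ into $P$. We can arrange the following.*

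1. *The discs and their images under $\mathsf c$ are pairwise disjoint, and they avoid $E_2=0$.*
2. *If $y,y'\in\mathbb D$, and the $T^*S^n$-components of $\iota(y)$ and $R\iota(y')$ lie on one orbit of the geodesic flow, then $y$ and $y'$ lie in the annulus $|r|\le\frac34$.*

*Proof.* The loop $\gamma$ bounds a disc of area $m$ in $T^*S^n$. The standard coordinates give a frame along $\gamma$ that is invariant under the geodesic flow. Relative to this frame, the disc has Chern number $n-1=m$. Indeed, a parallel frame is real for the vertical polarization, so it extends over the disc. In a parallel frame, the linearized flow consists of $n-1$ harmonic oscillators making one turn each.

Since $m$ is even, we may add $-m/2$ copies of $S$. This gives a spanning disc for the collar with area $0$ and relative Chern number $0$.

Because the area vanishes, this disc lifts to the contact manifold $\{E_1=1\}$ with isotropic collar. Because the Chern number vanishes, the differential of the identification extends to a symplectic bundle isomorphism $T\mathbb V|_{\mathbb D}\to TP$ along the disc.

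We now use Gromov's h-principle [CE, Chapter 7]: a formal isotropic immersion into a contact manifold that is genuine near a closed set is homotopic, relative to that set, to a genuine one. Projecting to $P$ gives an isotropic immersion of $\mathbb D$, and the bundle isomorphism can be carried along the homotopy. The isotropic neighbourhood theorem then gives a symplectic immersion $\iota$ of a neighbourhood of $\mathbb D$, standard near the collar.

Precompose $\iota$ with a generic small Hamiltonian diffeomorphism that is the identity over the collar. Pairs of points in discs form four-dimensional families, while the coincidences to be avoided have codimension at least $n>4$. For $y=y'$ in (2), one only has to avoid the two-dimensional cones over the invariant geodesics in $T^*S^n$. Transversality thus removes double points and all coincidences involving a point outside the collars. If both points in (2) lie in the collar, then $r'=-r$ by (2.1), so $|r|\le\frac34$. ∎

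## 6. Proof of Theorem A

Fix $a,\sigma,\delta$ as in Proposition 4.1, for all $2l$ geodesics at once. By that proposition and Lemma 3.1, all the maps $\psi$ that we shall use are supported in one ball of $\mathbb V$. Let $\mathcal K$ be a larger closed ball, whose interior also contains
$$\{|q|=1,\ p_r=0,\ |I|\le1,\ |x|\le2,\ |p|\le2,\ \zeta=0\}.$$

Identify $\mathbb R^2$ with the interior of $\mathbb D$ by a radial diffeomorphism that is the identity near $|q|\le\frac32$, and lift it to cotangent bundles. Multiply the covectors of $T^*\mathbb R^2$ by $\epsilon$, multiply $z$ and $\zeta$ by $\sqrt\epsilon$, and apply $\iota$. For small $\epsilon$ this embeds $2\mathcal K$ in $P$. The scaling multiplies $\varpi$ by $\epsilon$, and in standard coordinates it conjugates the flow of $K_0$ to that of $K$.

Together with the images under $\mathsf c$, we obtain $4l$ disjoint *charts*. By Lemma 5.1(2) and compactness, for small $\epsilon$ we have:

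$(**)$ If $y,y'\in\mathcal K$ and $Ry'$ lies on the $K$-orbit of $y$, then both lie in the part of the chart where $\iota$ is standard.

There are also $4l$ *exceptional circles* in $\Sigma$. Each is the product of a zero covector at a fixed point of $R_1$ with one of the $\gamma$.

**Lemma 6.1.** *Suppose $y_i\to y$ in $\Sigma$ and $\phi_G^{t_i}(y_i)\to Ry$. Then $y$ lies on an exceptional circle or over the interior of a copy of $\mathcal K$.*

*Proof.* The ratio $E_2/E_1$ is conserved. If $I<-\epsilon\delta$, the flow is that of $E_1$, so $R_2$ would have a fixed point. If $I>\epsilon\delta$ or $E_1=0$, the flow is that of $E_2$, and $y$ lies on an exceptional circle.

If $|I|\le\epsilon\delta$, the second component of $y$ lies over an invariant geodesic. Moreover, $z$ and $Rz$ lie in a common region and have the same value of $H$. So they lie in the band. By (2.2), $|p|\le2$ in the rescaled coordinates at one of the poles. ∎

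### Breaking the circle symmetry

Over each chart, trivialize the bundle so that the contact form is $d\vartheta+\epsilon\varpi$. Consider the contact Hamiltonian $\chi_4\cos2\pi\vartheta$, where $\chi_4=1$ near $\mathcal K$ and $\chi_4$ is supported in $2\mathcal K$. Its time-$\epsilon'$ map acts over $\mathcal K$ by
$$(\vartheta,y)\mapsto\big(\mathsf m(\vartheta),\ \mathcal L^{\log\mathsf m'(\vartheta)}y\big).$$
Here $\mathcal L$ is the Liouville flow of $\varpi$, and $\mathsf m$ is a hyperbolic Möbius transformation of the circle. The homogeneous lift preserves $E_1$ only where $\mathsf m'(\vartheta)=1$. This happens for exactly two values of $\vartheta$. At those values the map fixes $y$ and shifts $\vartheta$ by small constants $d_1,d_2$.

Do the same over a small ball in $\{E_2=1\}/S^1$ around each exceptional circle, with $E_2$ in place of $E_1$. Let $\Theta$ be the product of all these maps, chosen $\mathsf c$-symmetrically over the charts.

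For each chart at the pole $(0,0)$, apply Proposition 4.1 with
$$\mathcal T=\{\theta_0+\tfrac12\pm\epsilon+d_i:\ i=1,2\}+\mathbb Z.$$
Take $\psi$ from Lemma 3.1, transport it to $P$, and lift it. Over the other charts use the conjugates by $\mathsf c$. Let $\hat\psi$ be the product of the lifts, and put
$$\Phi=R\circ\hat\psi\circ\Theta.$$
This contactomorphism is contact isotopic to the identity.

### Counting translated points

Away from the interiors of the copies of $\mathcal K$, we have $\Phi=R\Theta$. By Lemma 6.1 and compactness, we can choose $\epsilon'$, independently of $\psi$, so that every translated point lies over a copy of $\mathcal K$ or over one of the small balls.

Over a small ball, both $R$ and the Reeb flow preserve $E_2$. So $\Theta$ must preserve $E_2$ at a translated point. The point then has one of two values of $\vartheta$ and projects to a fixed point of $R$. This leaves at most two points on each exceptional circle.

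Now consider a translated point over $\mathcal K$, with time shift $t$. By symmetry we may assume that the chart is at the pole $(0,0)$. The maps $R$ and $\hat\psi$ and the Reeb flow preserve $E_1$. So $\vartheta$ again has one of two values, and $\Theta$ fixes the projection $(y,z,\zeta)$. Write $\psi(y,z,\zeta)=(y',-z',\zeta')$. By $(**)$ and (2.1),
$$\zeta'=A^{-1}\zeta,\quad r'=-r,\quad p_r'=-p_r,\quad I'=I,$$
and $z'$ is the image of $z$ under the flow of $H$ on the rescaled sphere for time $\beta(I)t$. Also
$$\theta'-\theta+\theta_0=\Delta:=\int_0^t\partial_IK_0\pmod m.\tag{6.1}$$

Lemma 3.1 gives a fibre-critical point $u$. Since $1$ lies between $|q|$ and $|q'|$, Proposition 4.1 gives $|r|,|r'|<\frac12$. The radial reparametrization is the identity there, so $u$ is matched.

We show that types (b), (c) and (d) do not occur. In type (c), $z$ does not move. In types (b) and (d), the points $z,z'$ are not on the same boundary curve of the band. These curves are invariant, so both points are interior. They lie on the curve
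$$p=\frac{\sigma|I|}{1\pm x},$$
where $H=I_+$. In one time direction, this curve stays in $|p|<1$ and converges to a rest point. So the orbit on the sphere is not periodic, and the time from $z$ to $z'$ is unique. Hence $\beta(I)t=b_+-b_-$, and the integral of $f$ along the $H$-orbit is $s-b_-$.

In all three types, $K_0=I_+=I\,\partial_IK_0+p\,\partial_pK_0$ along the orbit. The flow of $G$ therefore changes $\vartheta$ by exactly $t$. Comparing phases gives
$$t=\theta_0+\tfrac12-\epsilon W(u)+d_i\pmod1.\tag{6.2}$$
The values of $W$ at fibre-critical points are bounded independently of $\mathcal T$. So we may assume that $t$ is within $\frac14$ of $\theta_0+\frac12+\mathbb Z$.

* **Type (b).** Here $t=b_+-b_-$ and $\Delta=s-b_-$. So (6.1) says that $u\in\mathcal F_t$, and (6.2) says that $t\in\mathcal T$. This is excluded.
* **Types (c) and (d) with $I<0$.** Here $\Delta$ is $0$ or $s$. Then (6.1) gives $\theta_0=O(a)$ modulo $m$, which is false.
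* **Types (c) and (d) with $I>0$.** Here $\Delta$ is $t$ or $t+s$. Then (6.1) gives $t=\theta_0+O(a)$ modulo $m$, contradicting (6.2).

So $u$ is of type (a). Then $z=(-1,0)$ and $I=0$, where $dK_0=0$. Thus $\Delta=0$, and (6.1) selects one point on each of $O_1$ and $O_{-1}$. Since $u$ determines $(y,z,\zeta)$, there are at most four translated points over each chart. The total is at most
$$4\cdot4l+2\cdot4l=12(n+1).$$

Finally, take a homogeneous Hamiltonian generating $\Phi$. Cut it off near the zero section and near infinity, away from all trajectories that start on $\Sigma$. The leaf-wise intersection points of the resulting compactly supported diffeomorphism are the translated points just counted. ∎

## 7. Proof of Theorem B

We use the Floer theory of [MN, §3], in the way it is used to prove the main theorem there. A contact isotopy ending at $\varphi$ has filtered groups $HF^{(b,T)}$, defined when the endpoints are not time shifts. They are computed from any sufficiently small nondegenerate perturbation. The complex has one generator for each pair consisting of a translated point and a time shift in the window, up to the sign convention for time shifts. Moreover,
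$$\Gamma_+\le\limsup_{T\to\infty}\frac{\log\dim HF^{(b,T)}}{\log T}.\tag{7.1}$$

The use of Noetherianity below follows Seigal and Yakovenko [SY]. Their bound concerns intersections that are isolated over $\mathbb C$. Ours need only be isolated over $\mathbb R$, so we count curve components instead.

**Lemma 7.1.** *Let $\mathsf R$ be a finitely generated $\mathbb C$-algebra and $J\subset\mathsf R[[\xi_1,\dots,\xi_N]]$ an ideal. The number of one-dimensional irreducible components of the specializations of $J$, over all homomorphisms $\mathsf R\to\mathbb C$, is bounded.*

*Proof.* Order monomials by degree and then lexicographically, and take lowest terms as initial terms. The specializations have only finitely many initial ideals [BM, As]. We recall the argument. By Noetherian induction, assume that $\mathsf R$ is a domain. Choose finitely many elements of $J$ whose initial monomials generate all initial monomials of $J$. Let $c$ be the product of their initial coefficients. By Hironaka division, they specialize to a standard basis whenever $c$ does not specialize to $0$. The other specializations factor through $\mathsf R/(c)$.

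Fix a specialization $J_0$. Let $J_1/J_0$ be the largest submodule of $\mathbb C[[\xi]]/J_0$ of dimension at most one. Its multiplicity in dimension one is at least the number of one-dimensional components. By the Artin–Rees lemma and comparison of Hilbert functions, $\operatorname{in}J_1/\operatorname{in}J_0$ has dimension at most one and the same multiplicity. It lies in the largest submodule of $\mathbb C[\xi]/\operatorname{in}J_0$ of dimension at most one. Its multiplicity is therefore bounded in terms of $\operatorname{in}J_0$. ∎

Suppose that $\varphi$ is analytic and has finitely many translated points. The pairs of points and time shifts then consist of finitely many single pairs and finitely many progressions $(y,t_0+kT_0)$, $k\in\mathbb Z$. Here $T_0$ is the period of $y$.

Choose an analytic contact Darboux chart at each $\varphi(y)$. The group of Heisenberg translations and contact dilations acts simply transitively on the symplectization of the model. Identify a neighbourhood of its identity with a neighbourhood of $0\in\mathbb R^d$, where $d=\dim\Sigma+1$. For small $g\in\mathbb R^d$, let $\varphi_g$ be $\varphi$ followed by a contactomorphism that equals $g$ near each $\varphi(y)$ and tends to the identity as $g\to0$.

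Near $(y,t_0+kT_0)$, the equation for translated points of $\varphi_g$ reads $F_k(\xi)=g$. Here $F_k:(\mathbb R^d,0)\to(\mathbb R^d,0)$ is obtained by substituting the germ $(\phi^{T_0})^k$ at $y$ into a fixed analytic map.

Let $\mu_j$ be the eigenvalues of $d\phi^{T_0}(y)$. The germ acts on each space of jets by a linear map whose eigenvalues are products of the $\mu_j$. Hence every Taylor coefficient of $F_k$ is a polynomial in $k$ and the numbers $\mu_j^{\pm k}$. By Lemma 7.1, the complex germs
$$\{(\xi,\tau):F_k(\xi)=\tau v\},\qquad k\in\mathbb Z,\ v\in\mathbb R^d,$$
have at most $C$ one-dimensional components, with $C$ independent of $k$ and $v$. The single pairs are covered by the same argument without iteration.

By Sard's theorem and Fubini's theorem, there is $v$ such that $\tau v$ is a regular value of all the $F_k$ for almost every small $\tau>0$. For such $\tau$, the real solutions near $0$ lie on one-dimensional components not contained in $\tau=0$. The real points of an irreducible curve germ form at most two half-branches, and $\tau$ is strictly monotone on each. So there are at most $2C$ solutions once $\tau$ is small, depending on $k$.

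Given $T$, only $O(T)$ unperturbed pairs have time shift in $[-T-1,T+1]$. For small generic $\tau$, the map $\varphi_{\tau v}$ therefore has $O(T)$ pairs with time shift in $[-T,T]$, all nondegenerate. The implied constant is independent of $T$. A further small perturbation makes all other pairs nondegenerate and preserves this bound. Thus $\dim HF^{(b,T)}=O(T)$, and (7.1) gives $\Gamma_+\le1$. ∎
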